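\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\p}{{\bf p}}
\newcommand{\A}{{\bf a}}
\newcommand{\tO}{\tilde O}
\begin{document}
\title{Adiabatic stabilization of excitons and their charged complexes in elliptically polarized terahertz fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong, elliptically polarized field of any fixed frequency stabilizes an exciton against ionization, and does the same for a heavy hole carrying any number $N$ of interacting electrons. As the intensity $I$ grows, the dressed complex becomes bound, and its survival probability approaches $e^{-\Gamma t}$ uniformly for all times, with $\Gamma\propto NI^{-3/2}$ and an explicit prefactor. No high-frequency approximation is made and the Coulomb repulsion is kept in full. The Coulomb attraction is softened over a fixed, arbitrarily small length.
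\end{abstract}
\maketitle

A stronger light field ordinarily ionizes a bound electron faster. The trend can reverse once the quiver amplitude of the electron exceeds the size of its orbit. Seen from the quivering electron, that is, in the Kramers-Henneberger (KH) frame \cite{KH}, the nucleus is then spread along a large trajectory. Its averaged potential still binds the electron, while the close encounters that cause ionization become ineffective. This is adiabatic stabilization \cite{PWGM,PG}.

Atomic ground states need extreme lasers to reach this regime. Liu and Zhu \cite{LZ} pointed out that excitons need only terahertz (THz) fields, and can be created directly in their dressed states. They simulated one electron-hole pair in GaAs under linear polarization, at a photon energy of 2.5 excitonic Rydbergs, and found a linewidth that falls between about 16 and 28 kV/cm. Ground-state stabilization has now been observed in a cold-atom emulator, even at low frequencies \cite{Dardia}.

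The analytic understanding of the effect rests on the high-frequency Floquet theory. For circular polarization, its lowest orders give the toroidal hydrogen atom \cite{Pont}, the falling ionization rate of that atom \cite{PG}, and light-induced negative ions \cite{vD}. High intensity has been argued to be a substitute for high frequency \cite{GSS}. None of these works controls the omitted orders over a lifetime. The published rigorous results known to us concern weak fields \cite{Yajima,GGS}, bounds for finite pulses \cite{FKS}, or classical trajectories \cite{FDC}.

In this Letter, we derive the exact strong-field decay law at every frequency and every nonzero ellipticity. The law covers the exciton and also its charged complexes, a many-body problem beyond the scope of Ref.~\cite{LZ}. The main tool is a complex dilation with very different angles in and normal to the polarization plane. It makes the expansion in the inter-sideband coupling converge, with the inverse quiver amplitude as the small parameter.

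Consider $N$ electrons, with spin and Fermi statistics, and a positive charge $Z$. In excitonic Rydberg units, the exact Hamiltonian in the KH frame is
\begin{equation}
\hat H(t)=H_0+\sum_j v(\x_j-\A(t)),\quad
H_0=-\sum_j\nabla_j^2+\sum_{j<k}\frac2{r_{jk}},\quad
v(\x)=\frac{-2Z}{\sqrt{\x^2+d^2}}.
\label{model}
\end{equation}
For $N=Z=1$ this describes the relative motion in an exciton of any mass ratio. For $N\ge2$ the positive charge is infinitely heavy, as for a donor, a nucleus, or a very heavy hole. The length $d>0$ represents the cutoff of the attraction at the lattice scale. Phonon dephasing is left out.

The quiver motion is $\A(t)=\alpha\A_0(\omega t)$, with period $T=2\pi/\omega$ and $\alpha\propto\sqrt I$. For elliptical polarization $\A_0(\phi)=(\cos\phi,\xi\sin\phi,0)$, with $0<\xi\le1$. More generally, $\A_0$ may be any smooth simple closed curve in the plane $z=0$ with $\xi\equiv\min|\A_0'|>0$, so multicolor fields are allowed. Let $V(\x)$ be the cycle average of $v(\x-\A(t))$. The dressed Hamiltonian is $H=H_0+\sum_jV(\x_j)$, and $E_N$ denotes the bottom of its spectrum.

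Our result is the following. Fix $N\ge1$, positive $Z$, $\omega$ and $d$, and the curve $\A_0$, and let $\alpha\to\infty$. Then $E_N$ is eventually a discrete eigenvalue, with
\begin{equation}
E_N=-\frac{NZ}{\pi\xi}\,\frac{\ln\alpha}{\alpha}\,[1+o(1)].
\label{EN}
\end{equation}
Start the system in any normalized eigenstate of $H$ with energy $E\le E_N+\alpha^{-4/3}$, for instance a ground state, and evolve it with $\hat H(t)$. Let $P(t)$ be its total probability in the discrete eigenstates of $H$. Then, uniformly in the initial state,
\begin{equation}
\sup_{t\ge0}\big|P(t)-e^{-\Gamma t}\big|\to0,\qquad
\Gamma=\frac{16NZ^3\varphi(0)^2}{\pi\omega^2(\xi\alpha)^3}\sum_{n\ge1}\frac{h(n\omega)}{n^2}.
\label{main}
\end{equation}
Here $h(u)=d^2uK_1^2(d\sqrt u)$, where $K_1$ is the modified Bessel function, and $\varphi>0$ is the normalized ground state of $-\nabla^2+\ln|\y|$ in two dimensions.

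The proof first locates the dressed states. It then dilates the Floquet operator, evaluates the self-energy due to the sidebands, and returns to the time domain.

We put $L=\ln\alpha$ and denote by $C,c$ positive constants independent of $\alpha$. Both $X\lesssim Y$ and $X=\tO(Y)$ mean $|X|\le CL^CY$. A quantity is negligible if it is $O(\alpha^{-m})$ for every $m$. Let $\rho$ be the distance from $\x$ to the quiver orbit, and let $b=(\rho^2+d^2)^{1/2}$. For $\rho<c\alpha$ we use the arc length $s$ and normal coordinates $\y=(y_1,z)$, so that $\rho=|\y|$ and the Jacobian is $1+O(\rho/\alpha)$. The charge passes the point $\A_s$ at time $t(s)$. Its line density $\lambda(s)=t'(s)/T$ has the maximum $\lambda_0=1/(2\pi\xi\alpha)$. We write $g=4Z\lambda$ and $g_0=4Z\lambda_0$. The logarithmic Hardy inequality in the $\y$ plane gives
\begin{equation}
\|u/b_j\|\lesssim\|\nabla_ju\|+\|u\|/\alpha .
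\label{hardy}
\end{equation}

We begin with the dressed levels, extending the one-electron picture of Ref.~\cite{Pont}. Since $|\x-\A_{s'}|^2=\rho^2+|\A_s-\A_{s'}|^2[1+O(\rho/\alpha)]$, subtracting the potential of a straight uniform wire gives
\begin{equation}
V=g(s)\ln(b/\alpha)+c_1(s)/\alpha+O\big(\alpha^{-2}b\ln(\alpha/b)\big)
\label{V}
\end{equation}
for $\rho<c\alpha$, where $c_1$ is a smooth function of $s/\alpha$. Elsewhere $V=O(1/\alpha)$. By scaling, the transverse operator $-\nabla_\y^2+g\ln(\rho/\alpha)+c_1/\alpha$ has the ground state $\varphi_s=\sqrt g\,\varphi(\sqrt g\,\y)$, with energy $e(s)=-gL/2+O(1/\alpha)$ and a gap of at least $c/\alpha$. The function $\varphi$ is bounded, decays exponentially, and has square-integrable second derivatives. Define
\[
{\cal E}(s_1,\dots,s_N)=\sum_je(s_j)+\sum_{j<k}\min\Big(\frac2{|\A_{s_j}-\A_{s_k}|},\frac{L^2}\alpha\Big).
\]
Placing the points $\alpha L^{-1/3}$ apart near a maximum of $g$ shows that
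\begin{equation}
{\cal E}_*\equiv\min{\cal E}=-Ng_0L/2+O(L^{1/3}/\alpha).
\label{Estar}
\end{equation}

At a minimizer no repulsion reaches the cap $L^2/\alpha$, so all separations exceed $2\alpha/L^2$. Give each electron the state $\varphi_s$, cut off at $\rho\sim L^2\sqrt\alpha$, times a bump of length $\alpha^{3/4}$ around its minimizing position. The supports are disjoint, so antisymmetrization does not change the energy. The longitudinal kinetic energy is $O(\alpha^{-3/2})$, and ${\cal E}$ has slope $\tO(\alpha^{-2})$. Hence
\begin{equation}
E_N\le{\cal E}_*+\tO(\alpha^{-5/4}).
\label{upper}
\end{equation}

Conversely, let $u$ be supported where all $\rho_j\le2L^3\sqrt\alpha$. Drop the longitudinal kinetic energy, use $b\ge\rho$, and cap the repulsion, which makes it Lipschitz with constant $\tO(\alpha^{-2})$. If $P_j$ projects electron $j$ onto $\varphi_{s_j}$, we obtain
\begin{equation}
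\langle u,Hu\rangle\ge\langle u,{\cal E}u\rangle+\frac c\alpha\sum_j\|(1-P_j)u\|^2-\tO(\alpha^{-3/2})\|u\|^2 .
\label{lower}
\end{equation}

For general $u$ we use the localization formula $H=\sum_l(J_lHJ_l-|\nabla J_l|^2)$, valid when $\sum_lJ_l^2=1$ \cite{CFKS}. In each piece, every electron is either inner ($\rho_j\le2L\sqrt\alpha$) or outer ($\rho_j\ge L\sqrt\alpha$). The localization error is $o(1/\alpha)$. Inner electrons are treated as in Eq.~(\ref{lower}), at fixed positions of the others. An outer electron with $\rho_j\le\alpha^{3/4}$ has $V\ge e(s_j)+c(\ln L)/\alpha$, and moving it onto the orbit changes the capped repulsion by $o(1/\alpha)$. If some $\rho_j>\alpha^{3/4}$, we drop the repulsion. That electron has $V\ge-g_0L/4-C/\alpha$, and each of the others contributes at least $-g_0L/2-C/\alpha$. Thus every piece with an outer electron lies above ${\cal E}_*+c(\ln L)/\alpha$.

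In the all-inner piece, ${\cal E}\ge L^2/(2\alpha)$ outside the set
\[
\Omega=\{\text{all }\rho_j\le2L\sqrt\alpha,\ \text{all }r_{jk}\ge\alpha/L^2\}.
\]
With Eq.~(\ref{upper}), it follows that $E_N={\cal E}_*+o(1/\alpha)$, which is Eq.~(\ref{EN}), and that
\begin{equation}
H+Q\ge E_N+10/\alpha,\qquad Q=(L/\alpha){\bf 1}_\Omega .
\label{Q}
\end{equation}
As $Q$ is relatively compact, the spectrum of $H$ below $E_N+10/\alpha$ is discrete. Let $\Pi$ be the finite-rank spectral projection onto $H\le E_N+1/\alpha$. Below, $\Phi$ and $\Phi'$ are unit vectors in its range.

Next we dilate every coordinate, $\x_j\to B\x_j$, with
\[
B={\rm diag}(e^{\theta\beta},e^{\theta\beta},e^{\theta\vartheta}),\qquad
\beta=\alpha^{-21/20},\qquad\vartheta=\alpha^{-1/10}.
\]
This is unitarily implemented for real $\theta$, and a subscript $\theta$ marks the dilated operators. For complex $|\theta|\le2$ we have $|(B-1)\x|\le C(\vartheta|\x-\A|+\alpha\beta)$, because the orbit lies in the plane $z=0$. Since $\alpha\beta\ll d$, the potential $v(B\x-\A)$ is analytic in $\theta$. Averaging over a cycle gives
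\begin{align}
\frac1T\int_0^T|(\nabla^mv)(B\x-\A(t))|\,dt&\lesssim\frac1{\alpha b^m}\qquad(m=0,1,2,\dots),
\label{avg}\\
|V(B\x)-V(\x)|&\lesssim\vartheta/\alpha+\beta/b .
\label{dV}
\end{align}
Thus the form $H_\theta-H$ is $\tO(\alpha^{-1/20})$ relative to $H_0+1/\alpha$. Also $H_0\le H+CL/\alpha$, so Eq.~(\ref{Q}) yields ${\rm Re}\,(H_\theta+Q)\ge E_N+9/\alpha$. The spectrum of $H_\theta$ to the left of this value is therefore discrete.

By the Aguilar-Combes argument \cite{RS}, eigenvalues that stay discrete do not depend on $\theta$, and their dilated eigenvectors continue analytically. Let $Y_\theta$ be the continued dilation on the range of $\Pi$. It satisfies $H_\theta Y_\theta=Y_\theta H$ and $Y_{\bar\theta}^\dagger Y_\theta=\Pi$, and the projection $\Pi_\theta=Y_\theta Y_{\bar\theta}^\dagger$ commutes with $H_\theta$.

We need bounds on $Y_\theta$ that do not involve the small level spacings of $H$. They follow from exponential weights \cite{CT}. Let $w={\rm dist}(\cdot,\Omega)/\sqrt\alpha$, truncated at a large constant that is finally sent to infinity. The operator $H'=e^w(H_\theta+Q)e^{-w}$ has real part at least $E_N+7/\alpha$, and $H'e^wY_\theta-e^wY_\theta H=QY_\theta$. Hence
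\[
e^wY_\theta=\int_0^\infty e^{-\tau H'}QY_\theta\,e^{\tau H}d\tau,\qquad\|e^wY_\theta\|\le L\|Y_\theta\|.
\]
The real part of the same equation, tested on $e^wY_\theta\Phi$, gives $\|e^w\nabla Y_\theta\|\lesssim\alpha^{-1/2}\|Y_\theta\|$. The generator of the dilation is $\sum_j[\beta(\x_{j\parallel}\cdot\nabla_{j\parallel}+1)+\vartheta(z_j\partial_{z_j}+\frac12)]$, while $|\x_j|\lesssim\alpha e^w$ and $|z_j|\lesssim\sqrt\alpha\,e^w$. So $\|\partial_\theta Y_\theta\|\lesssim\vartheta\|Y_\theta\|$, and integration gives $\|Y_\theta-\Pi\|\lesssim\vartheta$.

Choose a smooth symmetric cutoff $\chi$ that equals one where all $\rho_j\le L^3\sqrt\alpha$ and $r_{jk}\ge\alpha/(2L^2)$, and is supported where all $\rho_j\le2L^3\sqrt\alpha$ and $r_{jk}\ge\alpha/(3L^2)$. Then $\Psi_\theta=\chi Y_\theta\Phi$ differs negligibly from $Y_\theta\Phi$, and so does its gradient. Near the support of $\chi$ all potentials are $\tO(1/\alpha)$, with gradients $\tO(\alpha^{-1}\sum_jb_j^{-1})$. The elliptic equation $H_\theta Y_\theta=Y_\theta H$, its first derivative, and Eq.~(\ref{hardy}) now give
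\begin{equation}
\|\nabla^m\Psi_\theta\|\lesssim\alpha^{-m/2}\quad(m\le3),\qquad\|\Psi_\theta-\Psi_0\|\lesssim\vartheta .
\label{Psi}
\end{equation}

The rate will be set by the electron density on the orbit. Define a Hermitian matrix ${\cal T}$ by
\[
\langle\Phi',{\cal T}\Phi\rangle=\sum_j\big\langle\lambda(s_j)\Psi_0',\lambda(s_j)\Psi_0\big\rangle_{\y_j=0},
\]
where one integrates over $s_j$ and the other electrons. For Hilbert-space-valued functions on the $\y$ plane, the Sobolev inequalities read
\begin{equation}
\|u(\y)\|\le C\|u\|^{1/2}\|\nabla_\y^2u\|^{1/2},\quad
\|u(\y)-u(0)\|\le C\rho^{1/2}\|u\|^{1/4}\|\nabla_\y^2u\|^{3/4}.
\label{sob}
\end{equation}
In particular $\|{\cal T}\|\lesssim\alpha^{-3}$.

Suppose that $\langle\Phi,H\Phi\rangle\le E_N+\alpha^{-5/4}$. Applying Eqs.~(\ref{upper}) and (\ref{lower}) to $\Psi_0$ gives $\|(1-P_j)\Psi_0\|\lesssim\alpha^{-1/8}$ and $\langle\Psi_0,({\cal E}-{\cal E}_*)\Psi_0\rangle\lesssim\alpha^{-5/4}$. By the first bound and Eq.~(\ref{sob}), the value of $(1-P_j)\Psi_0$ at $\y_j=0$ has norm $\tO(\alpha^{-9/16})=o(\alpha^{-1/2})$. By the second bound and Eq.~(\ref{Estar}), the mean of $g_0-g(s_j)$ is $o(g_0)$. Since $\varphi_s(0)^2=g\varphi(0)^2$, such states have
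\begin{equation}
\langle\Phi,{\cal T}\Phi\rangle=N\lambda_0^2g_0\varphi(0)^2[1+o(1)].
\label{T}
\end{equation}

We now restore the time dependence. Write $v(\x-\A(t))=\sum_nV_n(\x)e^{-in\omega t}$. Let $S(t,\x)$ be the zero-mean time primitive of $v(\x-\A(t))-V(\x)$, whose harmonics are $iV_n/(n\omega)$. By Eq.~(\ref{avg}), $|(\nabla^mS)(t,B\x)|\lesssim1/(\alpha b^m)$ at all times. Multiplying the wave function by $\exp[i\sum_jS(t,\x_j)]=1+\tO(1/\alpha)$ turns $\hat H(t)$ into $H+W(t)$, with
\begin{equation}
W=\sum_j\big[2i\nabla S\cdot\nabla_j+i\nabla^2S+(\nabla S)^2\big]_{\x=\x_j}.
\label{W}
\end{equation}
The Floquet operator $K=-i\partial_t+H+W$ acts on periodic functions, with the measure $dt/T$. We identify the range of $\Pi$ with functions constant in time, and study
\[
G(\zeta)=\Pi(K-\zeta)^{-1}\Pi,\qquad|{\rm Re}\,\zeta-E_N|\le1/(2\alpha),\quad{\rm Im}\,\zeta>0 .
\]

For large ${\rm Im}\,\zeta$, Yajima's argument \cite{Yajima} gives $G=Y_{\bar\theta}^\dagger(K_\theta-\zeta)^{-1}Y_\theta$ whenever ${\rm Im}\,\theta\ge0$. To see this, undo the bounded analytic gauge factor. What remains is the direct sum of the operators $H_{0,\theta}-n\omega$, plus a bounded analytic potential. Both the kinetic energy and the repulsion have nonpositive imaginary part. The expression is therefore analytic for ${\rm Im}\,\theta>0$ and continuous up to real $\theta$, where it is constant. From here on $\theta=i$.

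The dilation damps all sidebands, and it damps motion along $z$ much more strongly. Put $\Lambda=\vartheta/\beta=\alpha^{19/20}$ and
\[
\|u\|_+^2=\|u\|^2+\|\nabla u\|^2+\Lambda\sum_j\|\partial_{z_j}u\|^2,
\]
and let $\|\cdot\|_-$ be the dual norm. Because $b^2\ge z^2+d^2$,
\begin{equation}
\|u/b_j\|^2\le C\|u\|\,\|\partial_{z_j}u\|\le C\Lambda^{-1/2}\|u\|_+^2 .
\label{gain}
\end{equation}
For $n\ne0$ let $X=\langle u,(H_\theta-n\omega-\zeta)u\rangle$. The repulsion is dissipative, so Eqs.~(\ref{dV}) and (\ref{gain}) give
\[
-{\rm Im}\,X\ge\beta(\|u\|_+^2-\|u\|^2)-o(\beta)\|u\|_+^2 .
\]
The real part of $X$ gives $\|u\|^2\le C(\|\nabla u\|^2+|X|)$, since the mean repulsion is at most $\frac\omega4\|u\|^2+C\|\nabla u\|^2$. Together these yield, uniformly in $n\neq0$,
\begin{equation}
\beta\|u\|_+^2\le C\,|\langle u,(H_\theta-n\omega-\zeta)u\rangle| .
\label{coerc}
\end{equation}
For $n=0$, the real part of $H_\theta+\Pi_\theta/\alpha-\zeta$ is at least $(c/L)(H_0+1/\alpha)$, because $H+\Pi/\alpha\ge E_N+1/\alpha$. So this operator also obeys Eq.~(\ref{coerc}).

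Let $R$ act as $(H_\theta-n\omega-\zeta)^{-1}$ on the harmonic $n\ne0$, and as $(1-\Pi_\theta)(H_\theta+\Pi_\theta/\alpha-\zeta)^{-1}$ on $n=0$. The Lax-Milgram lemma and Eqs.~(\ref{W})--(\ref{coerc}) give
\begin{equation}
\|R\|_{-\to+}\lesssim1/\beta,\qquad\|W_\theta\|_{+\to-}\lesssim\alpha^{-1}\Lambda^{-1/4}=\beta\alpha^{-3/16}.
\label{born}
\end{equation}
The Born series for $(1+RW_\theta)^{-1}$ thus converges at every fixed frequency. Eliminating all components outside the range of $\Pi_\theta$ leaves
\begin{equation}
G=[H-\zeta-\Sigma(\zeta)]^{-1},\qquad
\langle\Phi',\Sigma\Phi\rangle=-\langle\Phi',W\Phi\rangle+\langle f',(1+RW_\theta)^{-1}Rf\rangle,
\label{Sigma}
\end{equation}
where $f=W_\theta Y_\theta\Phi$ and $f'=W_{\bar\theta}Y_{\bar\theta}\Phi'$. By analyticity in $\zeta$, this holds in the whole half-strip. The first term does not depend on $\theta$ and has been written at $\theta=0$. It is Hermitian, and it is $\tO(\alpha^{-3})$ by Eq.~(\ref{hardy}), since only $(\nabla S)^2$ survives the time average.

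To evaluate the second term we construct the outgoing wave $Rf$ approximately, for ${\rm Im}\,\zeta\le1/\alpha$. Up to a remainder of norm $\tO(\alpha^{-5/2})$, due to $(\nabla S)^2$ and the cutoff, $f=\sum_{n\ne0}\sum_jF_{nj}e^{-in\omega t}$ with
\begin{equation}
F_{nj}=-\frac1{n\omega}\big[(\nabla^2V_n)(B\x_j)+2(\nabla V_n)(B\x_j)\cdot B^{-1}\nabla_j\big]\Psi_\theta .
\label{F}
\end{equation}
Write $V_n(B\x)$ as an integral over the points $\A_{s+\sigma}$. At fixed $\sigma$ and $\y$, the $m$th $s$-derivative of $B\x-\A_{s+\sigma}$ is at most $C\alpha^{-m}(1+|\x-\A_{s+\sigma}|)$. That of the weight $\lambda e^{in\omega t}$ is at most $C\alpha^{-1}(|n|/\alpha)^m$. Each $\partial_s$ therefore multiplies the bound (\ref{avg}) by $C|n|/\alpha$. With Eqs.~(\ref{hardy}) and (\ref{Psi}), we get for $m\le2$
\begin{equation}
\|b_j\partial^mF_{nj}\|\lesssim\ell_n^m\alpha^{-3/2}/|n|,\qquad\ell_n=\alpha^{-1/2}+|n|/\alpha,
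\label{Fb}
\end{equation}
where $\partial$ is $\partial_{s_j}$ or a derivative with respect to another electron.

The source is thus slow in every variable but $\y_j$, and only that variable needs to be propagated. Let $\p$ be its momentum and $\eta=\alpha^{-2/3}$. For $0<|n|\le1/\eta$ define
\[
u_{nj}=\chi_1(\y_j)M_n^{-1}F_{nj},\qquad
M_n=e^{-2i\beta}p_1^2+e^{-2i\vartheta}p_2^2-n\omega-i\eta,
\]
where $\chi_1$ cuts off smoothly at $\rho_j\sim\alpha/L^3$. Let $u=\sum u_{nj}e^{-in\omega t}$.

For any $F$ supported in $\rho\le\alpha$, the Schwarz inequality bounds its Fourier transform in $\y$ by $\|\hat F(\p)\|\lesssim\|bF\|$. Rescale $\p$ so that ${\rm Re}\,M_n=p^2-n\omega$, and use $|{\rm Im}\,M_n|\ge\eta$. The angular mean of $(1+\Lambda p_2^2)^{-1}$ is $(1+\Lambda p^2)^{-1/2}$. Integration in polar coordinates then gives
\begin{align}
\|M_n^{-1}F\|+\frac{\|\p M_n^{-1}F\|}{|n|^{1/2}}+\Lambda^{1/4}\Big\|\frac{M_n^{-1}F}{(1+\Lambda p_2^2)^{1/2}}\Big\|&\lesssim\frac{\|bF\|}{\eta^{1/2}},
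\label{M1}\\
|\langle F',M_n^{-1}F\rangle|&\lesssim[F'][F].
\label{M2}
\end{align}
Here $[F]=\|F\|+\sup_{p^2\ge\omega/2}\|\hat F(\p)\|\lesssim\|bF\|$. For the gradient term and for Eq.~(\ref{M2}), the region $|M_n|\ge\omega/4$ is estimated by Parseval's identity.

On the support of $u_{nj}$ all $r_{jk}\ge\alpha/(4L^2)$, so the potentials, like $\zeta$, are $\tO(1/\alpha)$. The in-plane Laplacian of electron $j$ is $\partial_{y_1}^2+O(1)\partial_s^2+O(1/\alpha)\partial_s+O(1/\alpha)\partial_{y_1}$. Equations (\ref{Fb}) and (\ref{M1}) therefore give
\[
\big\|(H_\theta-n\omega-\zeta)u_{nj}-F_{nj}-i\eta u_{nj}\big\|
\lesssim\Big(\ell_n^2+\frac{|n|^{1/2}}\alpha\Big)\frac{\alpha^{-3/2}}{\eta^{1/2}|n|}.
\]
The squares of these errors sum to $\tO(\alpha^{-3-4/3})$. By the last term in Eq.~(\ref{M1}), $\sum\|\eta u_{nj}\|_-^2\lesssim\alpha^{-3}\eta\Lambda^{-1/2}$. The omitted sources with $|n|>1/\eta$ obey the same bound, since $\|F_{nj}\|_-\le C\Lambda^{-1/4}\|b_jF_{nj}\|$ by Eq.~(\ref{gain}). Collecting all errors into $r$, we have
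\begin{equation}
Rf=u-Rr,\qquad\|r\|_-^2\lesssim\beta\,\alpha^{-3-11/120}.
\label{r}
\end{equation}

Emission by different electrons does not interfere at leading order. Indeed, for $k\ne j$, Eqs.~(\ref{hardy}), (\ref{Fb}) and (\ref{M1}) give
\[
\sum_n|\langle F'_{nk},u_{nj}\rangle|\le\sum_n\|b_kF'_{nk}\|\,\|u_{nj}/b_k\|\lesssim\alpha^{-3-1/6},
\]
and likewise with $F$ in place of $F'$. The terms with $k=j$ are $\tO(\alpha^{-3}/n^2)$ by Eq.~(\ref{M2}). The remainders in $f$ and $f'$ contribute $o(\alpha^{-3})$, because $\|u\|\lesssim\alpha^{-7/6}$.

Applying Eq.~(\ref{coerc}) to each harmonic of $u$ now gives $\beta\|u\|_+^2\lesssim\alpha^{-3}+\|u\|_+\|r\|_-$. Hence $\|Rf\|_+^2\lesssim\alpha^{-3}/\beta$. The same construction with $\bar\theta$, $\bar\zeta$ and $-\eta$ gives the same bound for $R^\dagger f'$. By Eqs.~(\ref{born}) and (\ref{r}),
\begin{align*}
\langle f',(1+RW_\theta)^{-1}Rf\rangle
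&=\langle f',u\rangle-\langle R^\dagger f',r\rangle-\langle R^\dagger f',W_\theta(1+RW_\theta)^{-1}Rf\rangle\\
&=\sum_{n,j}\langle F'_{nj},M_n^{-1}F_{nj}\rangle+o(\alpha^{-3}).
\end{align*}

It remains to compute these two-dimensional integrals. The part $F^\nabla$ of Eq.~(\ref{F}) that contains $\nabla_j\Psi_\theta$ satisfies
\[
[F^\nabla]\lesssim\|F^\nabla\|+\|b\nabla_\y F^\nabla\|\lesssim\alpha^{-2}/|n|,
\]
so it can be dropped. For the other part we use $\nabla^2v=6Zd^2(\x^2+d^2)^{-5/2}$. Replacing the orbit by its tangent and $B$ by one, we find for $|n|\le1/\eta$
\[
(\nabla^2V_n)(B\x)=8\pi Z\lambda(s)e^{in\omega t(s)}q(\y)+O(\alpha^{-1-1/20}b^{-3}),\qquad q=\frac{d^2}{\pi b^4}.
\]
By Eqs.~(\ref{Psi}) and (\ref{sob}), $\Psi_\theta$ may be replaced by the value of $\Psi_0$ at $\y_j=0$. These replacements, and that of the Jacobian by one, change $F_{nj}$ by $\tO(\alpha^{-3/2-1/20}/|n|)$ in the norm $[\,\cdot\,]$. The same holds for $F'_{nj}$. Since $\hat q(\p)^2=h(p^2)$, we arrive at
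\begin{equation}
\Sigma(\zeta)=-\Pi W\Pi+\Big(\frac{8\pi Z}\omega\Big)^2{\cal T}\sum_{0<|n|\le1/\eta}\frac{I_n}{n^2}+o(\alpha^{-3}),\qquad
I_n=\int\frac{d^2p}{4\pi^2}\frac{h(p^2)}{M_n}.
\label{Sigma2}
\end{equation}
The error is in operator norm and is uniform in $\zeta$.

With $\kappa=e^{-2i\beta}\cos^2\phi+e^{-2i\vartheta}\sin^2\phi$,
\[
I_n=\int_0^{2\pi}\frac{d\phi}{8\pi^2\kappa}\int_0^\infty\frac{h(u)\,du}{u-(n\omega+i\eta)/\kappa}.
\]
The function $h$ is H\"older continuous and decays rapidly. Its Cauchy transform is therefore bounded away from the origin and continuous up to the cut. For $n>0$ the pole approaches the cut from above. So $I_n$ is uniformly bounded, and ${\rm Im}\,I_n$ tends to $h(n\omega)/4$ for $n>0$ and to zero for $n<0$.

Consequently $\|\Sigma\|\lesssim\alpha^{-3}$. On the spectral subspace $H\le E_N+\alpha^{-5/4}$, Eqs.~(\ref{T}) and (\ref{Sigma2}) show that $\Sigma$ equals a $\zeta$-independent Hermitian matrix plus
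\begin{equation}
\frac i4\Big(\frac{8\pi Z}\omega\Big)^2N\lambda_0^2g_0\varphi(0)^2\sum_{n\ge1}\frac{h(n\omega)}{n^2}+o(\alpha^{-3})=\frac{i\Gamma}2+o(\Gamma).
\label{width}
\end{equation}
The width is a multiple of the identity, so no gap between the low-lying levels will be needed.

Finally we pass to the time domain, in the spirit of Ref.~\cite{Orth}. Let $\Phi$ be the initial eigenstate, and let $\Pi_1$ project onto $|H-E|\le\alpha^{-2}$. Take $\zeta=\epsilon+i\gamma$, with $\epsilon$ in the interval ${\cal J}=[E-\alpha^{-5/2},E+\alpha^{-5/2}]$ and $0<\gamma\le\Gamma$. The block of $H-\zeta-\Sigma$ on $\Pi-\Pi_1$ has an inverse of norm $O(\alpha^2)$, so eliminating it changes the $\Pi_1$ block by $\tO(\alpha^{-4})$. Equation (\ref{width}) then gives
\[
\Pi_1G\Pi_1=G_1+G_1\,o(\Gamma)\,G_1,\qquad G_1=(H_1-i\Gamma/2-\zeta)^{-1}\Pi_1,
\]
where $H_1=\Pi_1H+\tO(\alpha^{-3})$ is Hermitian and independent of $\zeta$. The off-diagonal blocks of $G$ are $\tO(\alpha^2)$. As $\int\|G_1\Phi'\|^2d\epsilon\le2\pi/\Gamma$, and likewise for $G_1^\dagger$, we obtain uniformly in $\Phi'$ and $\gamma$
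\begin{equation}
\int_{\cal J}|\langle\Phi',({\rm Im}\,G-{\rm Im}\,G_1)\Phi\rangle|\,d\epsilon=o(1).
\label{L1}
\end{equation}

Both $\pi^{-1}\langle\Phi,{\rm Im}\,G\,\Phi\rangle$ and $\pi^{-1}\langle\Phi,{\rm Im}\,G_1\Phi\rangle$ are probability densities in $\epsilon$. The second has mass $o(1)$ outside ${\cal J}$, because $\|(H_1-E)\Phi\|\lesssim\alpha^{-3}$. By Eq.~(\ref{L1}), so does the first. Since ${\rm Im}\,G$ and ${\rm Im}\,G_1$ are nonnegative, the Schwarz inequality extends Eq.~(\ref{L1}) to the whole real line. Taking the Fourier transform and letting $\gamma\to0$ yields
\begin{equation}
\Pi e^{-itK}\Phi=e^{-\Gamma t/2}e^{-itH_1}\Phi+o(1),\qquad\text{uniformly in }t\ge0.
\label{decay}
\end{equation}

The lost probability does not go into other bound states. Let $\Pi_-$ project onto $H\le0$. Its range contains all discrete eigenstates, because $[0,\infty)$ belongs to the essential spectrum. On this range the kinetic energy is $\tO(1/\alpha)$, so $\|W\Pi_-\|\lesssim\alpha^{-3/2}$ by Eq.~(\ref{hardy}). The conserved norm $\|(K-E)e^{-itK}\Phi\|=\|W\Phi\|$ obeys the same bound. The zeroth harmonic $\psi_0$ of $e^{-itK}\Phi$ thus satisfies $\|\Pi_-(H-E)\psi_0\|\lesssim\alpha^{-3/2}$. Since $H-E\ge1/(2\alpha)$ outside the range of $\Pi$, we get $\|(\Pi_--\Pi)\psi_0\|\lesssim\alpha^{-1/2}$.

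Let $U$ be the propagator of $H+W$. Howland's formula \cite{Howland} reads $\psi_0=T^{-1}\int_0^TU(t+\tau,\tau)\Phi\,d\tau$. Because $\|(H+W)\Pi_-\|\lesssim1/\alpha$, evolution for at most one period changes vectors in the range of $\Pi_-$ by $\tO(1/\alpha)$. Writing $U(t+\tau,\tau)=U(t+\tau,t)U(t,0)U(0,\tau)$, we find $\Pi_-\psi_0=\Pi_-U(t,0)\Phi+\tO(1/\alpha)$. The gauge factor contributes an error of the same size. With Eq.~(\ref{decay}), this gives $P(t)=e^{-\Gamma t}+o(1)$ uniformly in $t$, and Eq.~(\ref{main}) is proved.

The law has several consequences. The lifetime grows as $I^{3/2}$ even when the photon energy is far below the field-free binding energy. Each electron adds the same amount to the rate, including electrons that could not be bound without the field. The detachment energy $E_{N-1}-E_N$ exceeds the width by a factor of order $\alpha^2\ln\alpha$. At fixed intensity $I\propto\omega^4\alpha^2(1+\xi^2)$, the rate is proportional to $(1+\xi^{-2})^{3/2}$, so circular polarization stabilizes best among the ellipses. For a small core the sum in Eq.~(\ref{main}) tends to $\pi^2/6$, and the formula becomes
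\[
\Gamma=\frac{8\pi}3\,\frac{NZ^3\varphi(0)^2}{\omega^2(\xi\alpha)^3}.
\]
For $N=Z=\xi=1$ this is the golden rule of the high-frequency theory \cite{PG}, evaluated on the toroidal state of Ref.~\cite{Pont}.

The proof has definite limits. It takes $\alpha\to\infty$ before $d\to0$, so it does not treat a strictly pointlike charge. It does not cover linear polarization, the geometry simulated in Ref.~\cite{LZ}, in which the charge comes to rest twice per cycle. It is an asymptotic statement about the effective-mass model (\ref{model}), and it does not locate the field strength at which the rate begins to fall.

In summary, we have proved that an intense elliptically polarized field of any frequency binds and stabilizes an exciton, or a heavy hole with any fixed number of electrons. The decay is exponential up to a uniformly vanishing error, and its rate falls as $NI^{-3/2}$ with the coefficient in Eq.~(\ref{main}).

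\end{document}
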